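# A short proof of large deviations for continuous greedy paths and animals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verges proved that the mass of a greedy path or animal of length $s$ in a marked Poisson process on $\mathbb R^d$ has lower tail at most $e^{-cs^d}$, and an upper tail governed by a convex rate function at speed $s$. We deduce both theorems from two short lemmas and the Harris–FKG inequality. The proof treats paths and animals together. It also removes a hypothesis on small masses, which answers a question of Verges, and it improves his explicit bounds on the rate function.

## 1. Introduction

### The model

Let $d\ge2$, let $\nu\neq0$ be a locally finite measure on $(0,\infty)$, and let $\Pi$ be a Poisson process on $\mathbb R^d\times(0,\infty)$ with intensity $\mathrm{Leb}\otimes\nu$. An atom $(z,t)$ is a mass $t$ located at $z$.

For a finite set $V\subset\mathbb R^d$, let $m(V)$ be the total mass located in $V$. A point carrying no mass is *empty*. Put
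$$\operatorname{pen}(V)=q\cdot\#\{\text{empty points of }V\},\qquad\text{with }\infty\cdot0=0 .$$
There are two models.

* **Paths.** Here $q=0$, and $\operatorname{len}(a,V,b)$ is the length of the shortest polygonal line from $a$ to $b$ through all points of $V$.
* **Animals.** Here $q\in[0,\infty]$ is arbitrary, and $\operatorname{len}(a,V,b)$ is the length of a minimal spanning tree of $V$ plus $\operatorname{dist}(a,V)+\operatorname{dist}(b,V)$.

In both models $\operatorname{len}(a,\emptyset,b)=|a-b|$. For $|x|\le\ell$, define
$$G(x,\ell)=\sup\{m(V)-\operatorname{pen}(V):\operatorname{len}(0,V,x)\le\ell\},\qquad G(\ell)=\sup_{|x|\le\ell}G(x,\ell).$$
These are the two-anchor and one-anchor versions of the variables $\mathrm P$ and $\mathrm A^{(q)}$ of [V3]. Given $\beta\in[0,1)$, we write $G_s=G(s\beta e_1,s)$.

### Known results

The lattice model is due to Cox, Gandolfi, Griffin and Kesten [CGGK, GK]. Throughout we assume Martin's condition [Ma]
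$$\int_0^\infty\nu([t,\infty))^{1/d}\,dt<\infty.\tag{H0}$$
Under (H0), Gouéré and Marchand [GM] proved linear growth for continuous paths. Verges then proved the following law of large numbers ([V1]; see [V2, Theorems 1.3 and 1.4]).

**(LLN)** *There is a concave, nonincreasing, and hence continuous function $g:[0,1)\to[0,\infty)$ such that $G_s/s\to g(\beta)$ and $G(s)/s\to g(0)$ in $L^1$ as $s\to\infty$.*

Dembo, Gandolfi and Kesten [DGK] proved an exponential upper-tail bound for lattice animals. For the continuous model, the best results known to us are Theorems 1.5–1.6, Corollary 1.7 and Theorem 1.8 of Verges [V3]. Those on the upper tail assume
$$\int_0^\infty(e^{\lambda t}-1)\,\nu(dt)<\infty\quad\text{for some }\lambda>0.\tag{1}$$

### Results

We replace (1) by
$$\int_{[1,\infty)}e^{2\lambda t}\,\nu(dt)<\infty\quad\text{for some }\lambda>0.\tag{H1}$$

**Theorem A (lower tail).** *Assume (H0). If $\beta\in[0,1)$ and $\zeta<g(\beta)$, there is $c>0$ such that $\mathbb P(G_s\le\zeta s)\le e^{-cs^d}$ for large $s$. The same holds for $G(s)$ if $\zeta<g(0)$.*

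**Theorem B (upper tail).** *Assume (H0) and (H1). For $\beta\in[0,1)$ and $\zeta\ge0$, the limit*
$$J(\beta,\zeta)=\lim_{s\to\infty}-\frac1s\log\mathbb P(G_s\ge\zeta s)$$
*exists and is finite. Moreover:*

1. *$-\frac1s\log\mathbb P(G(s)\ge\zeta s)\to J(0,\zeta)$;*
2. *$J$ is jointly continuous and convex, and is nondecreasing in each variable;*
3. *$J(\beta,\zeta)=0$ if and only if $\zeta\le g(\beta)$;*
4. *$J(\beta,\cdot)$ is strictly increasing on $[g(\beta),\infty)$ and tends to infinity.*

The large deviation principle and explicit bounds on $J$ follow in Section 7.

### What is new

The main contribution is the proof. The argument of [V3] uses:

* auxiliary models confined to diamonds, and their law of large numbers;
* a decomposition into cylinder paths, with a count of skeletons;
* the BK inequality for Poisson processes;
* two concentration inequalities from the entropy method;
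* a lattice estimate from [DGK].

We replace all of these by two lemmas. Lemma 1 bounds an exponential moment by a *first* moment under a tilted intensity. Lemma 3 allows unconstrained paths and animals to be glued directly, because a curve hardly overlaps its generic translates.

The results are also stronger. Condition (1) implies (H1), and it implies (H0) because it gives $\nu([t,\infty))\le C/(e^{\lambda t}-1)$. It further forces $\int_0^1t\,\nu(dt)<\infty$, and [V3] asks whether this last requirement is optimal. Theorem B shows that it can be dropped. For example, $\nu(dt)=t^{-1-\alpha}\mathbf 1_{t<1}\,dt$ with $1\le\alpha<d$ is now covered.

Condition (H1), on the other hand, is necessary for Theorem B. For large $s$, a single atom of mass at least $\zeta s$ in the unit ball gives $G_s\ge\zeta s$. So exponential decay for one $\zeta$ forces $\nu$ to have an exponential tail.

Beyond textbook facts, we use only (LLN), which defines $g$, and the following inequality [LP, Theorem 20.4].

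**(Harris)** *Square-integrable increasing functions of a Poisson process have nonnegative covariance.* In particular, $\mathbb P(\bigcap_i A_i)\ge\prod_i\mathbb P(A_i)$ for finitely many events that are all increasing or all decreasing.

Several ideas are borrowed. Lemma 1 is a weighted version, for moment generating functions, of the FKG argument of Grimmett and Piza [GP]. The sprinkling used for $q=\infty$ is from [V2]. Section 5 uses the square-root trick of percolation theory and, as [V3] does, Kesten's parallel corridors [K].

## 2. Elementary facts

We write $\mathbb E^\mu$ for expectation when $\nu$ is replaced by $\mu$. A set satisfying the length constraint of a supremum is called *admissible*.

**(F1) Gluing.** We have $\operatorname{pen}(V\cup V')\le\operatorname{pen}(V)+\operatorname{pen}(V')$ and
$$\operatorname{len}(a,V\cup V',c)\le\operatorname{len}(a,V,b)+\operatorname{len}(b,V',c).$$
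For animals, join the points of $V$ and $V'$ nearest to $b$. When one set is empty, this is the triangle inequality, and it says that moving an endpoint by a distance $r$ costs at most $r$.

**(F2) Curves.** If $\operatorname{len}(0,V,x)\le\ell$, then $V$ lies within distance $\ell$ of $0$. It also lies on a polygonal line of length at most $2\ell$ starting at $0$ (for animals, walk around the tree). Hence $m(V)\le M(\ell)$, where $M(\ell)$ denotes the variable $G(2\ell)$ of the path model. By (LLN), $M(\ell)/\ell$ converges in $L^1$ to a constant.

**(F3) Adding an atom.** Adding $(z,t)$ to $\Pi$ does not decrease $m(V)-\operatorname{pen}(V)$. If $q<\infty$, the increase is at most $(t+q)\mathbf 1_{z\in V}$. In particular, $\mathbb E^\mu G$ is monotone in $\mu$.

**(F4) Scaling.** Multiplying $\nu$ by $r^d$ has the same effect on the law of $G(x,\ell)$ or $G(\ell)$ as multiplying $x$ and $\ell$ by $r$.

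All suprema in this paper are measurable. Indeed, there are countably many choices for the atoms used and for the number of further points, and $\operatorname{len}$ is continuous in those further points, which range over a compact ball.

## 3. Tilting

**Lemma 1.** *Let $q<\infty$, let $F$ be $G(x,\ell)$ or $G(\ell)$, and put $\nu_u(dt)=e^{u(t+q)}\nu(dt)$. For $\theta>0$,*
$$\log\mathbb E\,e^{\theta F}\le\int_0^\theta\mathbb E^{\nu_u}F\,du\le\theta\,\mathbb E^{\nu_\theta}F.$$

*Proof.* By (F3) and monotone convergence, we may assume that $\nu$ is carried by some interval $[1/n,n]$. Let $W$ be the sum of $t+q$ over all atoms $(z,t)$ with $|z|\le\ell$. Then $0\le F\le W$, and $W$ has all exponential moments.

The law of these atoms under $\nu_u$ has density proportional to $e^{uW}$ with respect to their law under $\nu$. By (F3), $F$ is increasing and $F-W$ is decreasing. Harris's inequality under $\nu_u$ therefore gives, for $u\ge0$,
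$$\frac{d}{du}\log\mathbb E\,e^{uF}=\frac{\mathbb E[Fe^{uF}]}{\mathbb E[e^{uF}]}=\frac{\mathbb E^{\nu_u}[Fe^{u(F-W)}]}{\mathbb E^{\nu_u}[e^{u(F-W)}]}\le\mathbb E^{\nu_u}F .$$
Integrate over $[0,\theta]$ and use $\nu_u\le\nu_\theta$. ∎

For the rest of this section assume (H1), and put $\tilde\nu(dt)=e^{\lambda t}\nu(dt)$. The tail $\tilde\nu([t,\infty))$ is $O(e^{-\lambda t})$ for $t\ge1$, and is at most $e^\lambda\nu([t,\infty))+O(1)$ for $t<1$. So $\tilde\nu$ satisfies (H0), and there is a constant $C$ with
$$\mathbb E^{\tilde\nu}M(s)\le Cs\quad\text{for large }s.\tag{2}$$
Lemma 1 for paths and Markov's inequality then give, for $K,\ell>0$ and large $s$,
$$\mathbb P(M(s\ell)>Ks)\le e^{-\lambda(K-C\ell)s}.\tag{3}$$

**Proposition 2.** *If $\zeta>g(\beta)$, then $\limsup_{s\to\infty}\frac1s\log\mathbb P(G_s\ge\zeta s)<0$.*

*Proof.* **Case $q<\infty$.** For $0<\theta\le\lambda$, put $r=e^{\theta(1+q)/d}$ and $\nu'=(\theta/\lambda)\mathbf 1_{t>1}\tilde\nu$. By convexity, $e^{\theta t}\le1+(\theta/\lambda)e^{\lambda t}$. Checking $t\le1$ and $t>1$ separately, we get $\nu_\theta\le r^d(\nu+\nu')$.

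The atoms coming from $\nu'$ satisfy $t+q\le(1+q)t$. So (F2)–(F4), (LLN) and (2) give
$$\begin{aligned}\mathbb E^{\nu_\theta}G_s\le\mathbb E^{\nu+\nu'}G_{rs}&\le\mathbb E\,G_{rs}+(1+q)\,\mathbb E^{\nu'}M(rs)\\&\le rs\left[g(\beta)+(1+q)C(\theta/\lambda)^{1/d}+o(1)\right].\end{aligned}$$
Fix $\zeta'\in(g(\beta),\zeta)$. For small $\theta$, the right side is at most $\zeta's$ for large $s$. Lemma 1 and Markov's inequality give $\mathbb P(G_s\ge\zeta s)\le e^{-\theta(\zeta-\zeta')s}$.

**Case $q=\infty$.** Write $G^q$ and $g_q$ to show the dependence on $q$. Since $G^\infty\le G^q$, it suffices to find a finite $q$ with $g_q(\beta)<\zeta$. Suppose there is none.

Choose $r>1$ and $\zeta'$ with $r^2g_\infty(\beta/r)<\zeta'<\zeta$, and choose $K>\lim M(s)/s$. Fix a large finite $q$. With probability tending to $1$, we have $G^q_s>\zeta's$ and $M(s)\le Ks$. Then some admissible $V$ has mass greater than $\zeta's$ and at most $Ks/q$ empty points.

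Let $\Pi'$ be an independent Poisson process with intensity $(r^d-1)\,\mathrm{Leb}\otimes\nu$. Move each empty point $z$ of $V$ to the location of an atom of $\Pi'$ within distance $1+\operatorname{dist}(z,\Pi')$. This last quantity has a finite mean $\rho$ that does not depend on $z$.

Edges of a minimal spanning tree meet at angles of at least $60^\circ$, since otherwise an exchange would shorten the tree. So its degrees are bounded by some $\Delta=\Delta(d)$. Given $\Pi$, the moves therefore increase $\operatorname{len}$ by at most $(\Delta+2)\rho Ks/q$ in expectation. This is at most $(r-1)s/2$ if $q$ was chosen large enough.

By Markov's inequality, the variable $G^\infty(s\beta e_1,rs)$ computed in $\Pi+\Pi'$ exceeds $\zeta's$ with probability at least $1/2-o(1)$. But by (F4) and (LLN), this variable divided by $s$ converges in probability to $r^2g_\infty(\beta/r)<\zeta'$. This is a contradiction. ∎

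## 4. Tiles

A *tile* is a pair $(D,v)$, where $D\subset\mathbb R^d$ is bounded and open, $v\neq0$, and the sets $D+kv$, $k\in\mathbb Z$, are pairwise disjoint.

**Lemma 3.** *Let $x\in\mathbb R^d$, $\ell>0$ and $\delta\in(0,1)$. There are finitely many tiles $(D_j,v_j)$, $1\le j\le N$, with $|v_j-x|\le\delta$, that have the following property. Every finitely supported probability measure $\mu$ on a curve of length at most $2\ell$ starting at $0$ satisfies $\mu(D_j)>1-\delta$ for some $j$.*

*Proof.* Let $\mathcal M$ be the set of image measures $\gamma_*\rho$, where $\gamma:[0,1]\to\mathbb R^d$ is $2\ell$-Lipschitz with $\gamma(0)=0$, and $\rho$ is a probability measure on $[0,1]$. This set contains all the measures in the statement. It is weakly compact, being a continuous image of the product of two compact spaces.

Let $\mu=\gamma_*\rho\in\mathcal M$ and $\Gamma=\gamma([0,1])$. Since $d\ge2$, the set $\Gamma$ is Lebesgue-null. By Fubini's theorem, for every $k\ge1$,
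$$\int_{\mathbb R^d}\mu(\Gamma+kv)\,dv=k^{-d}\,\mathrm{Leb}(\Gamma)=0 .$$
So there is $v\ne0$ with $|v-x|\le\delta$ such that $Z=\bigcup_{k\ge1}(\Gamma+kv)$ is $\mu$-null. The union is locally finite, so $Z$ is closed.

Choose a compact set $S\subset\Gamma\setminus Z$ with $\mu(S)>1-\delta$. Let $D$ be its open neighbourhood of radius $\frac12\operatorname{dist}(S,Z)$. Since $S+kv\subset Z$ for all $k\ge1$, the pair $(D,v)$ is a tile.

The set $\{\mu':\mu'(D)>1-\delta\}$ is weakly open and contains $\mu$. Finitely many such sets cover $\mathcal M$. ∎

**Blocks.** Fix $x,\ell,\delta$ with $|x|\le\ell$, one of the tiles $(D,v)$ from Lemma 3, and a scale $L>0$. The *block at $a\in\mathbb R^d$* is the variable
$$Y(a)=\sup\{m(V\cap(a+LD))-\operatorname{pen}(V):\operatorname{len}(a,V,a+Lx)\le L\ell\}.$$
The set $V$ may leave the tile, but only mass inside the tile is counted. The variable $Y(a)$ is nonnegative and increasing, and its law does not depend on $a$. It is determined by the atoms within distance $L\ell$ of $a$.

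Write $Y_j$ for the block at $0$ that uses the $j$th tile. Apply Lemma 3 to the masses carried by an admissible set, normalized and rescaled by $1/L$. With (F2), this gives
$$\max_{j\le N}Y_j\ge G(Lx,L\ell)-\delta M(L\ell).\tag{4}$$
The number $N$ does not depend on $L$.

**Chains.** Given $s\ge L$, put $n=\lfloor s/L\rfloor$. The *chain from $a$* consists of the blocks at $a+kLv$, for $0\le k<n$. Choose an admissible set in each block, and let $V$ be their union.

Each gap between the endpoint of one block and the start of the next has length at most $\delta L$. The last block ends within distance $n\delta L+(s-nL)|x|$ of $a+sx$. By (F1) and $|x|\le\ell$,
$$\operatorname{len}(a,V,a+sx)\le s(\ell+2\delta).\tag{5}$$
The blocks count mass in disjoint regions, and $\operatorname{pen}$ is subadditive. So $m(V)-\operatorname{pen}(V)$ is at least the sum of the values that the chosen sets achieve in their blocks.

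## 5. Proof of Theorem A

We may assume $\zeta\ge0$. Put $x=\beta e_1$. By continuity of $g$, choose $\ell\in(\beta,1)$ and $t$ with $\zeta<t<\ell g(\beta/\ell)$.

If $\delta\le(1-\ell)/4$ is small enough, then Harris's inequality, (4) and (LLN) give
$$\prod_{j\le N}\mathbb P(Y_j<tL)\le\mathbb P\big(G(Lx,L\ell)-\delta M(L\ell)<tL\big)\xrightarrow[L\to\infty]{}0 .$$
Since $N$ is fixed, the smallest factor tends to $0$. So we can fix $L$ and a tile $(D,v)$ with $\mathbb E\,Y(0)>\zeta L$.

By (5), (F1) and $\ell+4\delta\le1$, every $a$ with $|a|\le\delta s$ satisfies
$$G_s\ge\sum_{k=0}^{n-1}Y(a+kLv).$$
Let $A$ be a $2L$-separated subset of $\{a\perp v:|a|\le\delta s\}$ whose size is of order $s^{d-1}$. Fix an integer $Q\ge2/|v|$. Divide the blocks $Y(a+kLv)$, for $a\in A$ and $0\le k<n$, into $Q$ classes according to $k$ modulo $Q$. Within a class the base points are at least $2L$ apart. So each class consists of order $s^d$ independent copies of $Y(0)$.

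If $G_s\le\zeta s$, then the average of all these blocks is at most $\zeta s/n$. Hence so is the average over some class. But $\zeta s/n\to\zeta L<\mathbb E\,Y(0)$. By Chernoff's bound for the lower tail of nonnegative i.i.d. variables, this event has probability at most $Qe^{-cs^d}$.

The claim for $G(s)$ follows from $G(s)\ge G(0,s)$. ∎

## 6. Proof of Theorem B

We work on the open convex cone
$$\mathcal C=\{p=(x,\ell,t)\in\mathbb R^d\times\mathbb R\times\mathbb R:|x|<\ell\}.$$
Let $\underline J(p)$ and $\overline J(p)$ be the lower and upper limits, as $s\to\infty$, of
$$-\frac1s\log\mathbb P\big(G(sx,s\ell)\ge st\big).$$
Both are positively homogeneous of degree one.

**Step 1: $\overline J$ is finite.** This is trivial for $t\le0$, so let $t>0$. Choose $\tau>0$ with $\nu([\tau,\infty))>0$. Choose $y\neq0$ and $\varepsilon\in(0,|y|/2)$ with $|y|+|x-y|+2\varepsilon\le\ell$.

Put $n=\lceil st/\tau\rceil$. The $n$ balls of radius $\varepsilon s/n$ centred at $ksy/n$, $1\le k\le n$, are disjoint. If each contains an atom of mass at least $\tau$, visiting these atoms in order shows that $G(sx,s\ell)\ge st$. The radius tends to $\varepsilon\tau/t$, so
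$$\overline J(p)\le-\frac t\tau\log\big(1-e^{-ct^{-d}}\big)<\infty,\tag{6}$$
where $c>0$ does not depend on $t$.

**Step 2: approximate subadditivity.** Put $w=(0,1,-1)$. We claim that for $p_1,p_2\in\mathcal C$ and $\varepsilon>0$,
$$\overline J(p_1+p_2+\varepsilon w)\le\underline J(p_1)+\underline J(p_2).\tag{7}$$

Write $p_i=(x_i,\ell_i,t_i)$. Fix $K$ with $\lambda(K-C\ell_i)>\underline J(p_i)$ for $i=1,2$. Then take $\delta\in(0,1)$ with $6\delta<\varepsilon$ and $2K\delta<\varepsilon$. For the tiles associated with $(x_i,\ell_i,\delta)$, inequality (4) gives
$$\mathbb P\big(G(Lx_i,L\ell_i)\ge Lt_i\big)\le\sum_{j\le N}\mathbb P\big(Y_j\ge L(t_i-K\delta)\big)+\mathbb P\big(M(L\ell_i)>KL\big).$$
Let $L\to\infty$ along a sequence realizing $\underline J(p_i)$. The last term is negligible by (3), and $N$ is fixed. So for each $i$ we can fix a scale $L_i$ and a tile, which we rename $(D_i,v_i)$, whose blocks satisfy
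$$\mathbb P\big(Y(a)\ge L_i(t_i-K\delta)\big)\ge e^{-L_i(\underline J(p_i)+\delta)}.$$
Call a block of type $i$ *good* if this increasing event occurs.

Choose $R$ such that $L_1D_1$ and $L_2D_2$ lie in the open ball of radius $R$ about $0$. Choose a unit vector $u$ with $u\cdot v_1=0\le u\cdot v_2$. For large $s$, lay the chain of type 1 from $0$, and the chain of type 2 from $a=sv_1+2Ru$. The first counts mass only in $\{z:z\cdot u<R\}$, and the second only in $\{z:z\cdot u>R\}$.

Since $|a-sx_1|\le\delta s+2R$, joining the two chains and moving the final endpoint to $s(x_1+x_2)$ costs at most $2\delta s+4R$. So if all blocks are good, (5) and (F1) give
$$G\big(s(x_1+x_2),\,s(\ell_1+\ell_2+6\delta)+4R\big)\ge s(t_1+t_2-2K\delta)-O(1).$$
By Harris's inequality, all blocks are good with probability at least $e^{-s(\underline J(p_1)+\underline J(p_2)+2\delta)}$. Letting $s\to\infty$ and then $\delta\to0$ proves (7).

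**Step 3: existence and convexity.** Put $\Phi(p)=\sup_{\varepsilon>0}\overline J(p+\varepsilon w)$. Taking $p_1=p_2=p/2$ in (7) gives $\Phi\le\underline J<\infty$. Applying (7) to $p_1+\varepsilon w$ and $p_2+\varepsilon w$ gives
$$\overline J(p_1+p_2+3\varepsilon w)\le\Phi(p_1)+\Phi(p_2).$$
So $\Phi$ is subadditive. It is also positively homogeneous, hence convex, hence continuous on the open set $\mathcal C$. Finally,
$$\Phi(p)\le\underline J(p)\le\overline J(p)\le\Phi(p-\varepsilon w)\xrightarrow[\varepsilon\to0]{}\Phi(p).$$
Thus $\underline J=\overline J=\Phi$, and $J(\beta,\zeta)=\Phi(\beta e_1,1,\zeta)$ exists and is finite.

**Step 4: the four properties.** By symmetry, $\Phi$ is even in $x$. Being convex, it is nondecreasing in $x$ along rays from $0$. It is clearly nondecreasing in $t$. With Step 3, this proves item 2.

For item 1, let $X$ be a finite $\varepsilon$-net in the closed unit ball. By (F1),
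$$G(0,s)\le G(s)\le\max_{x\in X}G\big(sx,(1+\varepsilon)s\big).$$
Hence every limit point of $-\frac1s\log\mathbb P(G(s)\ge\zeta s)$ is at most $\Phi(0,1,\zeta)$ and at least
$$\min_{x\in X}\Phi(x,1+\varepsilon,\zeta)\ge\Phi(0,1+\varepsilon,\zeta).$$
Now let $\varepsilon\to0$.

By (LLN), $\Phi(\beta e_1,1,\zeta)=0$ for $\zeta<g(\beta)$, and by continuity also for $\zeta=g(\beta)$. It is positive for $\zeta>g(\beta)$ by Proposition 2. This proves item 3. Item 4 follows from item 3 and convexity. ∎

## 7. Consequences

In this section fix $\beta\in[0,1)$ and write $g=g(\beta)$.

**Corollary C.** *Assume (H0) and (H1). Then $G_s/s$ satisfies the large deviation principle at speed $s$, with rate function $I(\zeta)=J(\beta,\zeta)$ for $\zeta\ge g$ and $I(\zeta)=\infty$ for $\zeta<g$. So does $G(s)/s$, with $\beta=0$.*

*Proof.* For a closed set containing $g$, the upper bound is trivial. Any other closed set $F$ lies in $(-\infty,a]\cup[b,\infty)$, where $a<g$ and $b=\inf(F\cap[g,\infty))\le\infty$. The first interval has superexponentially small probability by Theorem A. The second is either empty or has rate $I(b)=\inf_FI$ by Theorem B.

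An open set containing a point $\zeta\ge g$ contains some interval $[\zeta,\zeta+\varepsilon)$. This interval has probability $e^{-s(I(\zeta)+o(1))}$, because $I(\zeta+\varepsilon)>I(\zeta)$. ∎

**Corollary D.** *Assume (H0), let $q<\infty$, and let $\nu$ be carried by $(0,b]$. Put $h(y)=(1+y)\log(1+y)-y$. For $\zeta>g$,*
$$J(\beta,\zeta)\ge\frac{d\,g}{b+q}\,h\Big(\frac{\zeta-g}{g}\Big).$$

*Proof.* Put $\kappa=(b+q)/d$, so that $\nu_u\le e^{d\kappa u}\nu$. By (F4) and (LLN), $\mathbb E^{\nu_u}G_s\le se^{\kappa u}(g+o(1))$, uniformly in $u\ge0$. Lemma 1 and Markov's inequality give
$$J(\beta,\zeta)\ge\theta\zeta-g\,\frac{e^{\kappa\theta}-1}{\kappa}\qquad\text{for all }\theta>0.$$
Since $J$ is finite, $g>0$. Take $e^{\kappa\theta}=\zeta/g$. ∎

For $q=0$, this is $d$ times the first bound of [V3, Theorem 1.8]. The factor $d$ is optimal. Indeed, if $b=\max\operatorname{supp}\nu$, then Corollary D and (6) with $\tau\uparrow b$ give
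$$J(\beta,\zeta)\sim\frac db\,\zeta\log\zeta\qquad\text{as }\zeta\to\infty.$$

Corollary D also implies the second bound of that theorem, which concerns penalized animals with $\nu$ finite. That bound reads
$$J(\beta,\zeta)\ge\chi\max_{\alpha>0}\min\Big\{h(\alpha),\frac{\sigma^2}{1+\alpha}\Big\},\qquad\sigma=\frac{\zeta-g}{(b+q)\chi},$$
where $\chi$ is the constant $g(0)$ for unpenalized animals with every mass replaced by $1$. We have $g\le(b+q)\chi$, and $y\mapsto y\,h((\zeta-g)/y)$ is decreasing. So Corollary D gives $J\ge2\chi h(\sigma)$. This suffices, because $h(\sigma)\ge h(\alpha)$ when $\alpha\le\sigma$, and $2h(\sigma)\ge\sigma^2/(1+\sigma)\ge\sigma^2/(1+\alpha)$ when $\alpha>\sigma$.
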